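\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newenvironment{pf}{\par\noindent{\bf Proof: }}{\hfill$\Box$\vskip0.8em}

\def\known{\mathsf{known}}
\def\reach{\mathsf{reach}}
\def\recv{\mathsf{recv}}
\def\send{\mathsf{send}}
\def\edge{\mbox{\,--\,}}

\begin{document}
\title{Fresh Nonces and One-Variable Messages: Complexity of Verifying
Cryptographic Protocols without Nonce Abstraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Secrecy for cryptographic protocols with single blind copying was shown to be
decidable by Comon and Cortier, and DEXPTIME-complete by Seidl and Verma. Both
results assume that all sessions share finitely many nonces, an abstraction which
can introduce false attacks. We remove this assumption. With fresh nonces in every
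session, and no bound on the number of sessions or the size of messages, secrecy is
decidable and 2-DEXPTIME-complete. It is DEXPTIME-complete if the number of
variables per session is bounded. No typing or tagging is required, and the same
bounds hold for authentication in the form of agreement on nonces. The proof
unfolds an arbitrary attack into one of bounded tree-width.
\end{abstract}

\section{Introduction}

Finding attacks on a cryptographic protocol is NP-complete when the number of
sessions is bounded~\cite{RT}. A proof of security has to cover any number of
sessions, and then there are two separate sources of undecidability: messages can
grow, and sessions can create fresh nonces. Growing messages make secrecy
undecidable even with finitely many nonces~\cite{CCtam}. Fresh nonces make it
undecidable even with messages of bounded size~\cite{DLMS}.

One line of work lets messages grow and gives up freshness. Comon and
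Cortier~\cite{CC} introduced protocols with \emph{single blind copying}, in which a
step handles at most one unknown piece of data, and showed that secrecy is
decidable for them. Seidl and Verma~\cite{SV} proved it DEXPTIME-complete. These
results replace nonces by finitely many constants. For secrecy this is safe but
not exact. For authentication it is not even safe, since it identifies the nonces
that are meant to tell sessions apart. Amadio and Charatonik~\cite{AC} gave
syntactic conditions under which collapsing names is exact.

A second line of work keeps fresh nonces and controls the shape of messages. It
includes tagged protocols~\cite{Lowe99,RS}, well-founded protocols~\cite{Fr},
type-compliant protocols with acyclic dependency graphs~\cite{CCD,CDS}, and
depth-bounded protocols~\cite{DOT,DS}. These decision procedures either consider
only well-typed or size-bounded messages, or impose conditions under which such
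messages suffice for an attack.

We show that single blind copying by itself handles both sources of undecidability.
\emph{If every message in the description of a protocol contains at most one
variable, then secrecy is decidable with unboundedly many sessions, fresh nonces and
messages of unbounded size.} A session may use many variables and many nonces of its
own. Keys may be compound or freshly generated, and type flaw attacks are covered.
To our knowledge, decidability was not known for this class. We also determine the
complexity. For protocols of size $n$ with at most $v$ variables per session our
algorithm takes time $2^{n^{O(v)}}$. The problem is 2-DEXPTIME-complete in general
and DEXPTIME-complete for every fixed $v$. So no polynomial time translation into
the model of~\cite{CC,SV} can be exact. The same bounds hold for agreement on
nonces in the sense of Lowe~\cite{Lowe97}.

The upper bound does not use resolution. Its starting point is that a message
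pattern can relate the nonces of its own session to only one foreign value. Hence
the patterns of two sessions can overlap in a nontrivial way only on a few terms,
and these contain no nonce of a third session. This lets us spread an attack over a
graph and pass to the universal cover of that graph. The result is again an attack,
in which every nonce still has a single creator, and it has bounded tree-width.
Such attacks can be found by dynamic programming.

We take from~\cite{SV} the decomposition of one-variable terms into reduced terms
and a lemma on their unifiers. The overall plan follows the tree model property of
guarded logic~\cite{Gr} and the use of tree-width for automata with
storage~\cite{MP}. Coverings and decompositions over general graphs are related
in~\cite{DJKK}, and the dynamic programming is standard~\cite{Cou}. The main new
ingredient is the graph of Section~\ref{sec:unfold}, whose cover respects both the
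structure of terms and the ownership of nonces.

\noindent{\bf Outline:}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:protocols} defines
protocols with fresh nonces and proves the lower bound. Section~\ref{sec:forest}
arranges the terms of an attack in a forest, and Section~\ref{sec:diagrams} shows how
to search for attacks of bounded width. Section~\ref{sec:unfold} combines the two and
proves the upper bound for secrecy. Section~\ref{sec:auth} adapts the proof to
authentication.

\section{Terms and Graphs}
\label{sec:prelim}

Let $\Sigma$ be a finite signature with at least one constant. The \emph{children}
of a term $f(t_1,\ldots,t_m)$ are $t_1,\ldots,t_m$. All predicates are unary, and
literals are written $+P(t)$ and $-P(t)$. Definite clauses are written
$A\Leftarrow A_1,\ldots,A_m$. A ground atom is \emph{derivable} from a set of such
clauses if it has a finite derivation tree built from their ground instances.

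A \emph{context} is a term with exactly one variable, which may occur several
times. We identify contexts up to renaming, and write $u[t]$ for the result of
substituting $t$ for the variable of $u$. The context $x$ is \emph{trivial}. A
nontrivial context is \emph{reduced} if it is not of the form $u[w]$ with
nontrivial contexts $u$ and $w$. By induction on size, every context is a
composition of zero or more reduced contexts. We need the following fact.

\begin{lemma}[{\cite[Lemma 2]{SV}}]
\label{lem:sv}
Let $l\neq l'$ be reduced contexts and $t,t'$ ground terms with $l[t]=l'[t']$. Then
$t=u[g]$, where $u$ is a non-ground (possibly trivial) subterm of $l$ or $l'$, and
$g$ is a ground subterm of $l$ or $l'$.
\end{lemma}

The \emph{universal cover} of a connected undirected graph is the tree of all walks
from a fixed vertex which never immediately reverse an edge. It projects onto the
graph by taking the last vertex of a walk. For an arbitrary graph $Y$, let
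$\widetilde Y$ be the disjoint union of the covers of its connected components. If a
subgraph $X$ of $Y$ is a tree, then its preimage in $\widetilde Y$ is a disjoint union
of trees, each of which projects isomorphically onto $X$. These are the \emph{lifts}
of $X$. If $Z$ is a nonempty subtree of $X$, then each lift of $X$ contains exactly
one lift of $Z$, and each lift of $Z$ lies in exactly one lift of $X$.

\section{Cryptographic Protocols}
\label{sec:protocols}

Let $\mathcal N$ be a finite set of further constants, the \emph{nonce symbols}. A
\emph{protocol} is a finite directed acyclic graph. Its vertices are \emph{control
points}, some of which are \emph{initial}. Each edge carries a literal $\pm P(M)$,
where the \emph{message} $M$ is a term over $\Sigma\cup\mathcal N$ with \emph{at most
one variable}. We assume that every nonce symbol occurs in some message. Negative
literals are \emph{inputs} and positive literals are \emph{outputs}. The predicate
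$\known$ stands for the network, and we write $\recv(M)$ for $-\known(M)$ and
$\send(M)$ for $+\known(M)$. Other predicates can model private storage.

A \emph{session} $s$ consists of a path from an initial control point and a ground
substitution $\sigma_s$. It has its own \emph{nonce} $\nu_s$ for each
$\nu\in\mathcal N$, and different sessions have different nonces. We write $M^s$ for
$M$ with each $\nu$ replaced by $\nu_s$, and call $s(M)=M^s\sigma_s$ the \emph{value}
of $M$ in $s$. The inputs and outputs of $s$ are the atoms $P(s(M))$ for the
corresponding literals on its path.

The adversary is given by finitely many definite clauses over $\Sigma$, each of one
of two forms:
\begin{itemize}
\item all atoms have the same variable as argument;
\item some atom has an argument $f(x_1,\ldots,x_m)$ with distinct variables $x_i$, and
every other argument is this term or one of the $x_i$.
\end{itemize}
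This covers public constants, application of public functions, projection of pairs
$\langle x,y\rangle$, and symmetric decryption
$\known(x)\Leftarrow\known(\{x\}_y),\known(y)$. Public key decryption is expressed with
an auxiliary predicate:
\[
\mathsf{inv}(\mathsf{pk}(x))\Leftarrow\known(x),\qquad
\known(x)\Leftarrow\known(\mathsf{aenc}(x,y)),\ \mathsf{inv}(y).
\]
Signatures and hashes are similar. Any one-variable clause can be added as a path of
the protocol, and a path $\send(\nu)$ supplies the adversary with fresh nonces.

An \emph{execution} is an interleaving of the paths of finitely many sessions in which
every input is derivable from the adversary clauses and the earlier outputs. Ground
terms are built from $\Sigma$ and the nonces of these sessions, whose paths may be
empty. The \emph{secrecy problem} asks, given a protocol, adversary clauses and a
control point $q$, whether some session arrives at $q$ in some execution. To test
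whether $M$ is secret at a given control point, add an edge $\recv(M)$ from there to a
new point $q$. Throughout, $n\ge2$ is the size of the instance and $v\ge1$ bounds the
number of distinct variables on a path.

\begin{example}
\label{ex:nsl}
For agents $A$ and $B$, the Needham-Schroeder-Lowe protocol consists of the following
two paths, where the braces denote public key encryption of tuples:
\[
\begin{array}{lll}
\send(\{A,\nu\}_{K_B}),&\recv(\{\nu,x,B\}_{K_A}),&\send(\{x\}_{K_B});\\
\recv(\{A,y\}_{K_B}),&\send(\{y,\nu',B\}_{K_A}),&\recv(\{\nu'\}_{K_B}).
\end{array}
\]
Here $v=1$, and $x$ and $y$ range over arbitrary terms. As in~\cite{SV}, we include such
paths for finitely many agents, relying on~\cite{CCagents}.
\end{example}

\begin{example}
Let two edges leave an initial control point: an edge $\send(\nu)$, and an edge
$\recv(\nu)$ which leads to $q$. A session taking the second edge has not revealed its
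nonce, so $q$ is unreachable. If $\nu$ is replaced by a constant, two sessions suffice to
reach $q$.
\end{example}

In~\cite{SV} protocols are given by rules
$S_1(\vec M){:}\recv(M)\rightarrow S_2(\vec N){:}\send(N)$ with at most one variable, over a
strictly ordered set of control points. That model, with nonces made fresh for each
session, is a special case of ours. Give each rule its own variable, and translate it
into the path
\[
-\reach(\langle\nu,S_1(\vec M)\rangle),\quad\recv(M),\quad\send(N),\quad
+\reach(\langle\nu,S_2(\vec N)\rangle)
\]
from $S_1$ to $S_2$, where $\nu$ and $\reach$ are new. An initialization state $S(\vec M)$
becomes an edge $+\reach(\langle\nu,S(\vec M)\rangle)$ from a new initial point to $S$. A
session visits each control point at most once, so it reads back exactly the state
that it stored.

It is convenient to forget the interleaving. The \emph{clauses of a session} state that
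each of its outputs follows from its inputs which precede that output. An \emph{attack}
is a finite set $S$ of sessions with a distinguished session $s_0$, such that the path of
$s_0$ ends in $q$ and all inputs of $s_0$ are derivable from the adversary clauses and the
clauses of the sessions in $S$.

\begin{lemma}
\label{lem:attack}
The sessions of an execution, stopped when some session arrives at $q$, form an attack.
Conversely, every attack yields an execution after shortening the paths of some
sessions other than $s_0$.
\end{lemma}
\begin{pf}
The first claim follows by induction along the interleaving. For the second, let the
sessions move along their paths until none can move. Consider the atoms derivable from
the adversary clauses and the outputs made so far. A session whose inputs before some
output are all among these atoms has made that output. So these atoms are closed under
the clauses of all sessions. They therefore include the inputs of $s_0$, and $s_0$ has
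arrived at $q$.
\end{pf}

A nonce allows a session to keep several values on the network without confusing them
with those of other sessions. This makes the problem exponentially harder than
in~\cite{SV}.

\begin{theorem}
\label{th:hard}
The secrecy problem is 2-DEXPTIME-hard, even with one nonce per session and only
pairing and symmetric encryption under constant keys.
\end{theorem}
\begin{pf}
Alternating pushdown automata with an auxiliary work tape of length $s(n)\ge\log n$
accept exactly the languages in $\bigcup_c\mathrm{DTIME}(2^{2^{c\,s(n)}})$~\cite{LLS}. So
some such automaton, with a binary work tape of linear length $N$, accepts a
2-DEXPTIME-hard language. We may assume that universal configurations have at most two
successors.

Fix an input word. A configuration is a triple $(p,c,\gamma)$, where the \emph{mode} $p$
records the state and the head positions, $c\in\{0,1\}^N$ is the work tape and $\gamma$ is
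the stack. The accepting configurations form the least set closed under polynomially
many schemes
\[
(p_0,c_0,u_0\gamma)\ \Leftarrow\ (p_1,c_1,u_1\gamma),\ldots,(p_d,c_d,u_d\gamma)\qquad(0\le d\le2).
\]
In a scheme the modes $p_j$ and the words $u_j$ are fixed, and $\gamma$ is arbitrary. The
tapes $c_0,\ldots,c_d$ have prescribed bits at the position of the head, and agree
elsewhere. Thus there are sets $B_1,\ldots,B_N\subseteq\{0,1\}^{d+1}$ such that a tuple of
tapes is allowed iff, for each $i$, their $i$th bits form a tuple in $B_i$.

Take public constants for modes, bits, stack symbols, indices and $\mathsf{nil}$, and two
secret constants $K,K'$. Write $a_1\ldots a_k\cdot t$ for
$\langle a_1,\ldots\langle a_k,t\rangle\ldots\rangle$. Encode $(p,c,\gamma)$ as
$\{\langle p,c\gamma\cdot\mathsf{nil}\rangle\}_K$, and let $R(i,j,t)$ abbreviate
$\{\langle\nu,\langle i,\langle j,t\rangle\rangle\rangle\}_{K'}$. For each scheme the protocol has
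an initial point from which a session proceeds as follows.
\begin{enumerate}
\item It receives $x$ and sends $R(N+1,j,u_j\cdot x)$ for $0\le j\le d$.
\item For $i=N,\ldots,1$, it branches on a tuple $(b_0,\ldots,b_d)\in B_i$. For
$0\le j\le d$ it then receives $R(i+1,j,x_{ij})$ and sends $R(i,j,b_j\cdot x_{ij})$. The
branches join again before the next value of $i$.
\item For $1\le j\le d$, it receives $R(1,j,y_j)$ and $\{\langle p_j,y_j\rangle\}_K$. Finally
it receives $R(1,0,y_0)$ and sends $\{\langle p_0,y_0\rangle\}_K$.
\end{enumerate}
One more edge receives the encoding of the initial configuration and leads to $q$. The
protocol has polynomial size.

The adversary can build every term $\gamma\cdot\mathsf{nil}$. By induction on acceptance, it
can therefore obtain the encoding of every accepting configuration.

Conversely, $K$ and $K'$ only ever occur as keys and are never learned. So every
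ciphertext under these keys which the adversary knows was sent by a session. For each
$(i,j)$ a session sends just one message $R(i,j,\cdot)$, and no other session sends one
beginning with the same nonce. Hence in step~3 we have $y_j=c_ju_j\cdot x$ for an allowed
tuple of tapes. If the final output encodes a configuration, then $x$ encodes a stack,
and the messages received under $K$ encode the premises of an instance of the scheme. By
induction along the execution, only accepting configurations are sent. Thus $q$ is
reachable iff the input word is accepted.
\end{pf}

Pairing the consecutive messages that share a variable puts this protocol into the rule
format of~\cite{SV}. So the lower bound holds for that format with fresh nonces as well.

\section{One-Variable Messages: A Forest of Terms}
\label{sec:forest}

Fix an attack $S$, together with derivation trees for the inputs of $s_0$. For $s\in S$, let
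$T_s$ be the set of values $s(M)$, where $M$ ranges over the subterms of the messages on the
path of $s$. Then $|T_s|\le n$. If $M$ is neither a variable nor a nonce symbol, we call
$s(M)$ an \emph{inner term} of $s$. The children of an inner term of $s$ lie in $T_s$. Let $T$
be a finite set of ground terms which is closed under subterms and contains all $T_s$ and
all terms in the chosen derivations.

A \emph{factor} is the trivial context, or a context $u$ such that $u[M]$ is a subterm of a
message for some non-ground $M$. As $u[M]$ and $M$ determine $u$, there are at most $n^2+1$
factors. Non-ground subterms of factors are factors, and their ground subterms are
subterms of messages. If $u_1[u_2[u_3]]$ is a factor then so is $u_2$. A \emph{letter} is a
reduced factor, so every factor is a composition of letters. A factor is \emph{plain} if it
contains no nonce symbol.

The \emph{support} of a ground term is the set of sessions whose nonces occur in it. A
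ground term is \emph{small} if its support has at most two elements and it has the form
\[
u_1^{a}[u_2^{b}[g^{c}]],
\]
where $u_1,u_2$ are factors, $g$ is a ground subterm of a message and $a,b,c$ are sessions.
Otherwise it is \emph{large}. Subterms of small terms are small. Only $O(n^5)$ small terms
have a given support, since any of $a,b,c$ which lies outside the support does not affect
the term. Small terms with empty support are called \emph{global}.

\begin{lemma}
\label{lem:unique}
Let $e$ be large and $e=l^a[t]=l'^{\,b}[t']$ for letters $l,l'$ and sessions $a,b$. Then
$l^a=l'^{\,b}$ and $t=t'$.
\end{lemma}
\begin{pf}
Both contexts are reduced. If they differ, then Lemma~\ref{lem:sv} gives $e=l^a[u[g]]$ with
$u$ and $g$ subterms of $l^a$ or $l'^{\,b}$. The support of $e$ is then contained in $\{a,b\}$,
and $e$ is small. So the contexts are equal, and hence so are their arguments.
\end{pf}

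The \emph{hub} $h(e)$ of $e\in T$ is $e$ itself if $e$ is large, and the support of $e$ if $e$ is
small. We define a directed graph $H$. Its vertices are the large terms of $T$ and all sets
of at most two sessions. For each large term $l[t]\in T$ with $l$ a plain letter, there is an
edge from $l[t]$ to $h(t)$ with label $l$. By Lemma~\ref{lem:unique} every vertex has at most
one outgoing edge. Edges lead to proper subterms or to sets, and sets have no outgoing
edges. So $H$ is a forest whose edges point towards the roots. The \emph{label} of a path is
the composition of the labels of its edges.

The \emph{components} of a session $s$ are the connected components of the subgraph of $H$
induced by $h(T_s)$. The \emph{base} of a component is its vertex closest to the root.

\begin{lemma}
\label{lem:paths}
\begin{enumerate}
\item[(a)] For a vertex $y$ and a context $w$, only $O(n^5)$ terms $e\in T$ have a path with
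label $w$ from $h(e)$ to $y$.
\item[(b)] If $u$ is a plain factor and $u[t]\in T$, then there is a path from $h(u[t])$ to
$h(t)$ whose label is a factor. Its vertices have the form $h(u'[t])$ with $u'$ a subterm
of $u$.
\item[(c)] For $e\in T_s$, the path from $h(e)$ to the base of its component in $s$ can be cut
into at most $2v+1$ segments whose labels are factors.
\end{enumerate}
\end{lemma}
\begin{pf}
(a) Such a term is $w[t]$ for some $t$ with $h(t)=y$.

(b) Write $u$ as a composition of plain letters, and remove them from $u[t]$ one at a time.
While the current term is large, each removal follows an edge of $H$. Once it is small, $t$
is small too and has the same support, so we have arrived at $h(t)$.

(c) Let the path have labels $l_0,\ldots,l_{j-1}$, and write $e_0=e$ and $e_i=l_i[e_{i+1}]$.
The terms $e_0,\ldots,e_{j-1}$ are distinct and large, and they lie in $T_s$. At most $v$ of
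them are values of variables on the path of $s$. Let each edge leaving such a term be a
segment by itself. This leaves at most $v+1$ further segments.

Suppose one of these uses the edges leaving $e_i,\ldots,e_{i'}$. We have $e_i=s(M)$ for a
subterm $M$ of a message. This $M$ is not a variable, and it is not ground because $e_i$ is
large. So $M=l[M']$ for a letter $l$. Lemma~\ref{lem:unique} gives $l=l_i$ and
$s(M')=e_{i+1}$. Repeating the argument shows that $M=l_i[\ldots l_{i'}[M'']\ldots]$ for a
non-ground $M''$. Hence the label of the segment is a factor.
\end{pf}

The next lemma describes the ways in which a session can depend on the children of a term.

\begin{lemma}
\label{lem:inner}
Let $e$ be an inner term of $s$.
\begin{enumerate}
\item[(a)] If some child of $e$ has a nonempty support different from that of $e$, then $s$
belongs to the support of $e$.
\item[(b)] If $e=l[t]$ is large and $l$ is a plain letter, then $h(e)$, $h(t)$ and the hubs of
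all non-global children of $e$ lie in one component of $s$.
\item[(c)] If $e$ is large and is a root of $H$, then $e$ is an inner term of no other session.
\end{enumerate}
\end{lemma}
\begin{pf}
Let $e=s(M)$, where $M$ is neither a variable nor a nonce symbol.

(a) If $M$ contains a nonce symbol, then $s$ is in the support of $e$. If it does not, then
each child of $e$ either is a ground subterm of $M$, with empty support, or contains the
value of the variable of $M$ and has the same support as $e$.

In (b) and (c), $M$ is not ground, so $M=l'[M']$ for a letter $l'$.

(b) Lemma~\ref{lem:unique} gives $l'=l$ and $t=s(M')$. The term $e$ and each of its non-global
children have the form $u[t]$ for a non-ground subterm $u$ of $l$. The vertices on the path
from $h(u[t])$ to $h(t)$ given by Lemma~\ref{lem:paths}(b) are hubs of values of subterms of
$M$. So they lie in $h(T_s)$.

(c) As $e$ has no outgoing edge, $l'$ is not plain. Thus $l'^{\,s}$ contains a nonce of $s$ and
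no nonce of another session. By Lemma~\ref{lem:unique}, $e$ determines $l'^{\,s}$, and hence $s$.
\end{pf}

\section{Diagrams: Searching for Attacks of Bounded Width}
\label{sec:diagrams}

We now represent attacks by term graphs, in which several nodes may stand for the same
term. This section does not depend on the restriction to one variable per message. A
\emph{diagram} consists of the following.
\begin{itemize}
\item A set of \emph{nodes}.
\item A set of \emph{definitions} $a=f(b_1,\ldots,b_m)$ with $f\in\Sigma$ and nodes $a,b_i$.
The $b_i$ are the children of $a$. Each node has at most one definition, and the child
relation is well-founded.
\item A set of \emph{sessions}. Each has a path from an initial control point, and a map
$\mu$ from the subterms of the messages on this path to nodes. For each such subterm
$M=f(M_1,\ldots,M_m)$ with $f\in\Sigma$, the definition
$\mu(M)=f(\mu(M_1),\ldots,\mu(M_m))$ must be present.
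\end{itemize}
The nodes $\mu(\nu)$ for nonce symbols $\nu$ are \emph{owned}. We require that an owned node
has no definition, and that it arises from only one session and one nonce symbol. A node
which is neither owned nor defined is \emph{free}.

A \emph{fact} is an atom $P(a)$ with $a$ a node. The \emph{clauses of the diagram} are the
following implications between facts. An adversary clause of the first form is
instantiated at every node. One of the second form is instantiated at every definition
$a=f(b_1,\ldots,b_m)$ with the same symbol $f$, by replacing $f(x_1,\ldots,x_m)$ by $a$ and $x_i$
by $b_i$. Each session contributes its clauses as before, with $\mu(M)$ in place of $s(M)$. A
diagram is \emph{successful} if it has a distinguished session whose path ends in $q$ and
whose inputs are derivable from these clauses.

\begin{lemma}
\label{lem:sound}
If there is a finite successful diagram, then there is an attack.
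\end{lemma}
\begin{pf}
Assign a term to each node. The node owned by $s$ through $\nu$ gets $\nu_s$, a free node gets
a fixed constant of $\Sigma$, and a defined node gets the term given by its definition. For a
session $s$ with map $\mu$, let $\sigma_s$ send $x$ to the term of $\mu(x)$. Then $s(M)$ is the
term of $\mu(M)$. So every clause of the diagram becomes an instance of an adversary clause or
a clause of a session.
\end{pf}

A \emph{tree decomposition} of a successful diagram assigns a set of nodes, called a
\emph{bag}, to each vertex of a tree, subject to three conditions. The bags containing a given
node form a nonempty subtree. The nodes of each definition, and those of each session, lie
together in some bag. The nodes of the distinguished session lie in every bag. The diagram has
\emph{width} at most $k$ if it has a tree decomposition whose bags have at most $k$ elements.

\begin{lemma}
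\label{lem:search}
There is an algorithm running in time $2^{(k+n)^{O(1)}}$ which accepts if there is a finite
successful diagram of width at most $k$, and rejects if there is no finite successful diagram.
\end{lemma}
\begin{pf}
A \emph{piece} is a finite diagram together with:
\begin{itemize}
\item a set of nodes, called \emph{ports}, with distinct names from $\{1,\ldots,k\}$;
\item a linear order on the nodes in which children precede their parents;
\item a linearly ordered set $F$ of facts.
\end{itemize}
A fact of $F$ is \emph{justified} if it is the head of a clause of the piece whose premises are
earlier facts of $F$. We require all facts of $F$ on non-ports to be justified. A piece is
\emph{basic} if all its nodes are ports and it has at most one session. We use two operations.

\emph{Forgetting} turns a port, all of whose facts in $F$ are justified, into a non-port.

\emph{Gluing} takes the disjoint union of two pieces and identifies ports of equal name. The
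two pieces must order their common ports in the same way, and have the same facts on them in
the same order. Each common port must be free in one of the pieces, or have in both the same
definition, with ports as children. The result may carry any linear orders extending those of
the two pieces. Such orders exist, because two linear orders which agree on their intersection
have a common linear extension. The result is a piece. Each of its clauses comes from one of
the two parts, so a fact is justified in it iff it is justified in one of them.

The \emph{summary} of a piece records the names and the order of its ports, the facts of $F$ on
ports with their order, and which of these are justified. It also records for each port whether
it is free, owned or defined, and gives the definition if all its children are ports. Summaries
determine whether an operation is allowed. They also determine the possible summaries of its
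result. Indeed, any order on the ports of the result which extends the two given port orders
can be extended to all nodes, by amalgamating it first with one piece and then with the other,
and the same holds for facts. There are $2^{(k+n)^{O(1)}}$ summaries and basic pieces.

The algorithm tries every basic piece $D_0$ which consists of a session ending in $q$ and the
nodes of that session, and whose set $F$ contains the inputs of that session. The port names of
$D_0$ are \emph{reserved}: we use only basic pieces having these ports, and never forget them. By
saturation, the algorithm computes the summaries of all pieces obtainable from such basic
pieces. It accepts if one of them can be glued to $D_0$ so that all facts are justified. In that
case all facts of $F$ are derivable, by induction along their order, and we have a finite
successful diagram.

Now take a finite successful diagram of width at most $k$. Its tree decomposition can be taken
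finite. Order the nodes with children first, and let $F$ be the set of derivable facts, ordered
by the heights of their shortest derivations. Root the tree, and name the nodes from the root
downwards so that nodes in a common bag get distinct names. Assign each session other than the
distinguished one to a bag containing its nodes.

Process the bags from the leaves upwards, always using the restrictions of $F$ and of the two
orders. At a bag, start with the basic piece consisting of its nodes and the definitions among
them. Glue to it one basic piece for each session assigned to the bag, and the pieces obtained
at the bags directly below. Then, except at the root, forget the nodes missing from the parent
bag. The gluings are allowed because a node common to two parts is a port of both. When a node is
forgotten, all definitions and sessions involving it have been included, so its facts are
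justified. At the root, gluing the piece $D_0$ of the distinguished session restores the whole
diagram. So the algorithm accepts.
\end{pf}

\section{Combination: Unfolding of Attacks}
\label{sec:unfold}

We return to the attack and the forest $H$ of Section~\ref{sec:forest}. We extend $H$ to a graph
$Y$ and give each non-global term $e$ a subtree $Y_e$ of $Y$. The lifts of these subtrees will be
the nodes of a diagram, and $\widetilde Y$ will provide its tree decomposition. A term such as
$\{\nu_s,\nu'_r,B\}_{K_A}$ in Example~\ref{ex:nsl} is an inner term of two sessions, which must
agree on both nonces after unfolding. We ensure this by routing all these connections through
the vertex $\{s,r\}$.

Call a term of $T$ \emph{loose} if it is large, is a root of $H$, and is an inner term of no
session. A component of $s$ is \emph{near} if its base is a nonempty set $A$ of sessions with
$|A\cup\{s\}|\le2$. Otherwise it is \emph{far}. The vertices of the undirected graph $Y$ are those
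of $H$ and the sessions. Note that $s$ and $\{s\}$ are different vertices. The edges of $Y$ are
those of $H$ and the following:
\begin{itemize}
\item $s\edge\{s\}$ and $\{s\}\edge\{s,r\}$, for all sessions $s$ and $r\ne s$;
\item $s\edge b$, for the base $b$ of each far component of $s$;
\item $e\edge h(c)$, for each loose term $e$ and each child $c$ of $e$.
\end{itemize}
Each component of $s$ has an \emph{access path} from $s$ to its base. For a far component this is
the single edge just introduced. For a near component it is
\[
s\edge\{s\},\qquad s\edge\{s\}\edge\{s,r\}\qquad\mbox{or}\qquad
s\edge\{s\}\edge\{s,r\}\edge\{r\},
\]
according to whether the base is $\{s\}$, $\{s,r\}$ or $\{r\}$, with $r\neq s$. For $e\in T_s$, let
$\pi(s,e)$ be the access path of the component containing $h(e)$, continued inside that component
up to $h(e)$.

For a non-global term $e\in T$, let $Y_e$ be the union of the following subgraphs of $Y$:
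\begin{enumerate}
\item[(Y1)] the vertex $h(e)$ and all directed paths of $H$ from $h(e)$ whose label is a factor;
\item[(Y2)] all edges $\{r\}\edge\{r,r'\}$, if $e$ is small with support $\{r\}$;
\item[(Y3)] the paths $\pi(s,e)$, for all $s$ with $e\in T_s$;
\item[(Y4)] the edges $e'\edge h(e)$, for all loose terms $e'$ having $e$ as a child.
\end{enumerate}

\begin{lemma}
\label{lem:tree}
Each $Y_e$ is a tree. Each vertex of $Y$ lies in $Y_e$ for at most $n^{O(v)}$ terms $e$.
\end{lemma}
\begin{pf}
All parts of $Y_e$ are connected and contain $h(e)$. A session $s$ in $Y_e$ is a leaf, its only edge
being the first edge of $\pi(s,e)$. A term $e'$ added by (Y4) is a leaf as well, since it properly
contains $e$, whereas the terms added by (Y1)--(Y3) are subterms of $e$. Remove these leaves, and let
$z$ be the root of $H$ reached from $h(e)$. What remains lies in the path from $h(e)$ to $z$, extended
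as follows. If $z=\{r\}$, add the paths $\{r\}\edge\{r,s\}\edge\{s\}$ for $s\ne r$. If $z=\{r,r'\}$ with
$r\neq r'$, add the edges from $z$ to $\{r\}$ and $\{r'\}$. In all cases this is a tree.

If a vertex $y$ lies in $Y_e$, then by Lemma~\ref{lem:paths}(c) one of the following holds.
\begin{itemize}
\item There is a path in $H$ from $h(e)$ to $y$ whose label is a composition of at most $2v+1$ factors.
By Lemma~\ref{lem:paths}(a) this accounts for $(n^2+1)^{2v+1}\cdot O(n^5)$ terms $e$.
\item The term $e$ is small with support $\{r\}$, and $y$ is a set containing $r$. This accounts for
$O(n^5)$ terms.
\item We have $e\in T_s$, and $y$ is $s$ or a set containing $s$. This accounts for at most $2n$ terms.
\item The vertex $y$ is a loose term and $e$ is one of its at most $n$ children.
\end{itemize}
Adding these numbers gives the bound.
\end{pf}

The following lemma is the key step. It will guarantee that all sessions which inspect a copy of a term
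find the same children there.

\begin{lemma}
\label{lem:core}
Let $e\in T$ be neither global nor a nonce. Then $Y_e$ has a nonempty subtree $Z_e$ which is a subgraph of
$Y_c$ for every non-global child $c$ of $e$, and which contains every session having $e$ as an inner term.
\end{lemma}
\begin{pf}
Below, $c$ ranges over the non-global children of $e$, and $s$ over the sessions having $e$ as an inner
term. Recall that then $e,c\in T_s$. There are three cases.

\begin{itemize}
\item $e$ is large and is a root of $H$. If $e$ is loose, let $Z_e$ be the vertex $e$. It lies in $Y_e$ by
(Y1) and in $Y_c$ by (Y4). Otherwise there is exactly one session $s$, by Lemma~\ref{lem:inner}(c). Let $Z_e$
be the vertex $s$, which lies in $Y_e$ and $Y_c$ by (Y3).

\item $e=l[t]$ is large and $l$ is a plain letter. Each $c$ has the form $u[t]$ for a plain factor $u$. By
Lemma~\ref{lem:paths}(b) and (Y1), the vertex $h(t)$ lies in $Y_e$ and in $Y_c$, and it is reached in $H$ from
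both $h(e)$ and $h(c)$. By Lemma~\ref{lem:inner}(b), the three vertices lie in one component of $s$. Hence
$\pi(s,e)$ and $\pi(s,c)$ both pass through $h(t)$, and they coincide from $s$ up to there. Let $Z_e$ be the
union of $h(t)$ and these initial parts, taken over all $s$.

\item $e$ is small, with support $A\ne\emptyset$. Let $Z_e$ be the union of the vertex $A$ and all paths
$\pi(s,e)$. Each $c$ is small, with nonempty support contained in $A$. If the support of $c$ is $A$, then
$A=h(c)$ and $\pi(s,c)=\pi(s,e)$, so $Z_e\subseteq Y_c$.

Otherwise $A=\{r,r'\}$ with $r\neq r'$, and $c$ has support $\{r\}$. By (Y2), $Y_c$ contains the edge
$\{r\}\edge A$. By Lemma~\ref{lem:inner}(a) we have $s\in A$, so $\pi(s,e)$ is $s\edge\{s\}\edge A$. If $s=r$,
this is $\pi(s,c)$ followed by the edge $\{r\}\edge A$. If $s=r'$, it is an initial part of $\pi(s,c)$. Again
$Z_e\subseteq Y_c$.
\end{itemize}
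In each case $Z_e$ is a connected subgraph of the tree $Y_e$.
\end{pf}

\begin{lemma}
\label{lem:unfold}
If there is an attack, then there is a finite successful diagram of width $n^{O(v)}$.
\end{lemma}
\begin{pf}
We first construct a diagram which may be infinite.

\smallskip\noindent\emph{Nodes.}
Each term of $T$ has a nonempty set of \emph{copies}, and these are the nodes. A global term is its own
single copy. The copies of any other term $e$ are the lifts of $Y_e$ in $\widetilde Y$. Copies of different
terms are regarded as different nodes.

\smallskip\noindent\emph{Definitions.}
Let $E$ be a copy of $e=f(c_1,\ldots,c_m)$ with $f\in\Sigma$. We define $E=f(C_1,\ldots,C_m)$ as follows. If
$c_i$ is global, then $C_i=c_i$. Otherwise $e$ is not global either, and $E$ contains exactly one lift of $Z_e$.
By Lemma~\ref{lem:core} this lift lies in exactly one copy of $c_i$, which we take as $C_i$. The child relation
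is well-founded because $C_i$ is a copy of a proper subterm of $e$. Moreover:
\begin{equation}
\label{eq:parent}
\mbox{every copy of $c_i$ is the $i$th child of some copy of $e$.}
\end{equation}
This is clear for global $c_i$. Any other copy of $c_i$ contains a lift of $Z_e$, and that lift lies in a copy
of $e$.

\smallskip\noindent\emph{Sessions.}
Every lift $\tilde s$ of a session $s$ becomes a session with the same path. Its map $\mu$ sends $M$ to $s(M)$
if this term is global, and otherwise to the copy of $s(M)$ containing $\tilde s$. That copy exists and is unique
by (Y3).

We check the required definitions. Let $M=f(M_1,\ldots,M_m)$ with $f\in\Sigma$, and $e=s(M)$. If $e$ is global,
so are its children, and the definition is present. Otherwise $s$ lies in $Z_e$, since $e$ is an inner term of
$s$. The copy $\mu(M)$ contains only one lift of $s$, namely $\tilde s$. So the lift of $Z_e$ in $\mu(M)$ contains
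$\tilde s$, and the $i$th child of $\mu(M)$ is $\mu(M_i)$.

Copies of nonces have no definitions. A copy of $\nu_s$ can be owned only by a lift of $s$, through $\nu$, and it
contains at most one such lift. Hence we have a diagram. Any lift of $s_0$ is taken as the distinguished session.

\smallskip\noindent\emph{Success.}
We claim that if $P(e)$ occurs in the chosen derivations, then $P(E)$ is derivable in the diagram for
\emph{every} copy $E$ of $e$. We use induction on the derivation of $P(e)$. It suffices to find a clause of the
diagram with head $P(E)$ which is obtained from the last clause of that derivation by replacing terms by copies.
Its premises are then derivable by the induction hypothesis.
\begin{itemize}
\item For an adversary clause of the first form, take its instance at $E$.
\item For an adversary clause of the second form, let $e'\in T$ be the instance of its term
$f(x_1,\ldots,x_m)$. If this term is the argument of the head, then $e=e'$ and we use the definition of $E$. If
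the argument of the head is $x_i$, then $e$ is the $i$th child of $e'$. We use the definition of a copy of $e'$
whose $i$th child is $E$, which exists by~(\ref{eq:parent}).
\item For a clause of a session $s$ we have $e\in T_s$. If $e$ is global, use any lift of $s$. Otherwise use the
lift of $s$ contained in $E$, which exists by (Y3).
\end{itemize}
In particular the inputs of the distinguished session are derivable.

\smallskip\noindent\emph{Width.}
The bag at a vertex $\tilde y$ of $\widetilde Y$ consists of the copies containing $\tilde y$, the global terms of
$T$, and the nodes of the distinguished session. For each non-global $e$, at most one copy contains $\tilde y$, and
only if the projection of $\tilde y$ lies in $Y_e$. By Lemma~\ref{lem:tree} the bags have size $n^{O(v)}$. Join the
trees of $\widetilde Y$ into one tree by arbitrary edges. The bags containing a given node then form a subtree. The
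nodes of a session $\tilde s$ lie in the bag at $\tilde s$. The definition of a copy of a non-global term $e$ lies in
every bag along its lift of $Z_e$, and the definitions of global terms lie in all bags. So this is a tree
decomposition.

Finally, choose finite derivations for the inputs of the distinguished session. Keep only this session, the
sessions, definitions and nodes used in those derivations, and the definitions and nodes which these require. The
result is a finite successful diagram, and its width is no larger.
\end{pf}

\begin{theorem}
\label{th:main}
Secrecy for protocols with single blind copying and fresh nonces, with no bound on the number of sessions or the
size of messages, is decidable in time $2^{n^{O(v)}}$. It is 2-DEXPTIME-complete in general, and DEXPTIME-complete for
every fixed $v\ge1$.
\end{theorem}
\begin{pf}
Run the algorithm of Lemma~\ref{lem:search} with the explicit bound $k=n^{O(v)}$ of Lemma~\ref{lem:unfold}. By
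Lemmas~\ref{lem:attack}, \ref{lem:sound} and~\ref{lem:unfold}, it accepts iff $q$ is reachable. As we may take $v\le n$,
the running time is at most doubly exponential. The general lower bound is Theorem~\ref{th:hard}. DEXPTIME-hardness
for $v=1$ is~\cite[Theorem 1]{SV}, whose protocols use no nonces and have sessions consisting of a single one-variable
rule.
\end{pf}

The clauses by which~\cite{SV} models a protocol with finitely many nonces can be read as paths with $v=1$. So
Theorem~\ref{th:main} also contains the DEXPTIME bound for that model. Note too that instantiating the agent parameters
of a protocol in all possible ways may increase $n$ exponentially but leaves $v$ unchanged. The running time then
remains doubly exponential.

\section{The Case of Authentication}
\label{sec:auth}

Unfolding never makes two different terms equal. It therefore also preserves the absence of a matching session, which
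is what an attack on authentication needs.

An \emph{agreement specification} consists of two control points $q,q'$ and a list of pairs $(M,M')$. In each pair one
entry is a nonce symbol and the other is a variable. We assume that $M$ occurs on every path from an initial point to
$q$, and $M'$ on every path from an initial point to $q'$. A session $r$ is a \emph{partner} of a session $s$ ending in
$q$ if the path of $r$ visits $q'$ and $s(M)=r(M')$ for all pairs in the list. The specification \emph{holds} if, in
every execution, a session arriving at $q$ has a partner among the sessions as executed up to that moment.

This is non-injective agreement~\cite{Lowe97} on nonces created by either party. The roles and the identities of the
agents are fixed by $q$ and $q'$. For the responder of Example~\ref{ex:nsl}, take the end of the second path as $q$, the
end of the first path as $q'$, and the pairs $(y,\nu)$ and $(\nu',x)$. If, as here, the list contains a nonce of the session
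arriving at $q$, then two such sessions cannot share a partner. The property is then injective agreement as well.

\begin{theorem}
\label{th:auth}
Agreement specifications for protocols with single blind copying and fresh nonces are decidable in time
$2^{n^{O(v)}}$. The problem is 2-DEXPTIME-complete in general, and DEXPTIME-complete for every fixed $v\ge1$.
\end{theorem}
\begin{pf}
Shortening paths creates no partners. So by Lemma~\ref{lem:attack} the specification fails iff there is an attack in
which $s_0$ has no partner. Define partners in a diagram in the same way, with equality of nodes in place of equality of
values.

In the proof of Lemma~\ref{lem:sound}, an owned node is the only node whose term is the corresponding nonce. Each pair of
the list compares an owned node with another node. Hence partners in the resulting attack are partners in the diagram. In
the proof of Lemma~\ref{lem:unfold}, equal nodes are copies of the same term. Hence a partner in the diagram is a lift of a
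partner in the attack. It follows that an attack without a partner gives a finite successful diagram of width $n^{O(v)}$
without a partner, and that every finite successful diagram without a partner gives such an attack.

In the algorithm of Lemma~\ref{lem:search}, the nodes of the distinguished session keep their reserved names throughout.
So we can tell from a basic piece whether its session is a partner. Discard all basic pieces, including choices of $D_0$,
for which it is. The proof of that lemma then applies unchanged to diagrams without a partner.

For the lower bounds, take an empty list and an unreachable point $q'$. The specification then holds iff $q$ is
unreachable.
\end{pf}

\section{Conclusion}

The bound on nonces in the results of~\cite{CC,SV} is not needed for decidability. For protocols with single blind
copying, secrecy and agreement on nonces can be decided exactly, with sessions, nonces and message size all unbounded.
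Freshness raises the complexity from DEXPTIME to 2-DEXPTIME, and does not raise it when the number of variables per session
is bounded. The reason for decidability is that every attack unfolds into one whose tree-width depends only on the protocol.

The number of variables per message cannot be increased. As is well known, steps which turn $\{\langle x,y\rangle\}_K$ into
$\{\langle u[x],w[y]\rangle\}_K$ encode Post's correspondence problem, without any nonces. Thus protocols which handle two
foreign values inside one ciphertext, such as Yahalom, lie outside our class, although some of them belong to the typed or
depth-bounded classes. We leave open agreement between two variables, where arbitrary terms have to be compared, as well as
equivalence properties and algebraic operators in the presence of fresh nonces.

\end{document}
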